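\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dR}{\mathbb R}
\newcommand{\dC}{\mathbb C}
\newcommand{\dN}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frb}{\mathfrak b}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\sess}{\sigma_{\rm ess}}

\title[An inequality for $\delta$ and $\delta'$-interactions]
{An elementary proof of the operator inequality for $\delta$ and
$\delta'$-interactions on Lipschitz partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the inequality of Behrndt, Exner and Lotoreichik
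between Schr\"odinger operators with $\delta$ and $\delta'$-interactions on the
boundary of a Lipschitz partition of $\dR^d$. Their unitary operator is
retained. One integration along line segments and one chain of estimates then
yield both the existence of the operators and the inequality, without extension
operators, fractional Sobolev spaces or interpolation. With matrices in place of
phases the same chain gives the eigenvalue inequalities under a weaker
assumption. In particular, their planar version holds in every dimension and
does not depend on the four colour theorem.
\end{abstract}

\maketitle

\section{Introduction}

Interactions of $\delta$ and $\delta'$-type on curves and surfaces serve as
models for thin quantum structures; see \cite{E08} for a review and
\cite{BLL13,BEKS94} for the construction of the Hamiltonians. The
$\delta'$-case is the less accessible one, and it is therefore useful to compare
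it with the $\delta$-case.

Such a comparison was found by Behrndt, Exner and Lotoreichik
\cite[Theorem~3.6]{BEL14}. Let $\dR^d$, $d\ge2$, be divided into Lipschitz
domains $\Omega_1,\dots,\Omega_n$, bounded or not, and let $\chi$ be the
chromatic number of this partition. Denote by $-\Delta_{\delta,\alpha}$ and
$-\Delta_{\delta',\beta}$ the Schr\"odinger operators with interactions of
strengths $\alpha$ and $\beta$ on the interfaces, where $\alpha$ and
$\beta^{-1}$ are bounded real functions. Their theorem says that the condition
\begin{equation}\label{assumption}
0<\beta\le\frac4\alpha\sin^2(\pi/\chi)
\end{equation}
guarantees
\begin{equation}\label{inequality}
U^{-1}(-\Delta_{\delta',\beta})U\le-\Delta_{\delta,\alpha}
\end{equation}
for a suitable unitary operator $U$ in $L^2(\dR^d)$. Strict eigenvalue
inequalities for two domains were derived from this in \cite{LR14}, and the
argument was recently adapted to point interactions on a loop in
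\cite[Proposition~2.4]{E26}. We know of no other proof of the theorem.

The proof in \cite{BEL14} has three parts. First a trace estimate is deduced
from Stein's extension theorem, the trace theorem in $H^s$ with $\frac12<s<1$,
and an interpolation inequality \cite[Lemma~2.6]{BEL14}. Then the two quadratic
forms are shown to be closed by two separate perturbation arguments
\cite[Proposition~3.1]{BEL14}. Finally they are compared by way of two auxiliary
forms, $U$ being the multiplication by a $\chi$-th root of unity on each
$\Omega_k$.

The purpose of this note is to prove the same theorem, in the same generality,
with less. We stress that the choice of $U$, and the computation of the jumps of
$Uf$, belong to \cite{BEL14}; we have no simpler substitute for this idea. The
simplification concerns the rest of the argument and rests on two observations.
\begin{itemize}
\item[(i)] The only estimate needed is
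$\|u\|^2_{L^2(\partial\Omega)}\le C\|u\|_{L^2(\Omega)}\|u\|_{H^1(\Omega)}$, and
it follows directly from the fundamental theorem of calculus. The technique is
classical; cf.\ \cite[Theorem~1.5.1.10]{G85} for bounded domains.
\item[(ii)] The comparison should be made \emph{before} the operators are
constructed. It bounds the $\delta$-term by the $\delta'$-term, so that only the
latter has to be estimated. The single chain \eqref{chain} below then contains
the semiboundedness and closedness of both forms as well as \eqref{inequality}.
\end{itemize}
Beyond calculus and the completeness of $H^1$, the proof uses only the density of
smooth functions in $H^1$ and the representation theorem for closed forms.

The chain remains valid for vector-valued functions. This leads to a second
result, which appears to be new: the spectral consequences of
\eqref{inequality} hold with the constant $2\chi/(\chi-1)$ in place of
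$4\sin^2(\pi/\chi)$. The two constants agree for $\chi=2,3$, but as
$\chi\to\infty$ the former decreases to $2$ and the latter to $0$. Hence the
condition $0<\beta\le2/\alpha$, obtained in \cite[Corollary~3.8]{BEL14} for $d=2$
from the four colour theorem, implies the eigenvalue inequalities for every
partition in every dimension.

The note is organized as follows. Section~\ref{sec:prelim} fixes the terminology
and contains the trace estimate. The operator inequality is proved in
Section~\ref{sec:main}. Section~\ref{sec:spec}, which is not needed for that
proof, treats the eigenvalue inequalities.

\section{Preliminaries}\label{sec:prelim}

We collect the definitions which enter the statement of the theorem, and prove
one lemma.

\subsection{Forms and their ordering}

A symmetric form $\fra$ in a Hilbert space is semibounded and closed if, for
some $c\in\dR$, the expression $(\fra[u]+c\|u\|^2)^{1/2}$ is a complete norm on
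$\dom\fra$ which dominates $\|u\|$. If $\fra$ is also densely defined, it is the
form of a unique semibounded self-adjoint operator \cite[VI~\S2.1]{Kato}. For two
such operators $H_1,H_2$ with forms $\fra_1,\fra_2$ the notation $H_2\le H_1$
means that $\dom\fra_1\subset\dom\fra_2$ and $\fra_2[u]\le\fra_1[u]$ on
$\dom\fra_1$.

\subsection{Lipschitz domains and partitions}

As in \cite{BEL14}, Lipschitz domains are understood in the sense of
\cite[VI.3]{Stein}, which allows non-compact boundaries.

\begin{dfn}\label{dfn:lip}
An open set $\Omega\subset\dR^d$ is a Lipschitz domain if there are $r,L,M>0$
and countably many open sets $V_j$ with the following properties.
\begin{itemize}
\item[\rm (a)] For each $x\in\partial\Omega$ the ball $B_r(x)$ lies in some $V_j$.
\item[\rm (b)] Each point of $\dR^d$ belongs to at most $L$ of the sets $V_j$.
\item[\rm (c)] In Cartesian coordinates depending on $j$ one has
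\[
\Omega\cap V_j=\{(x',x_d)\in V_j: x_d>g_j(x')\},
\]
where $g_j\colon\dR^{d-1}\to\dR$ has Lipschitz constant at most $M$.
\end{itemize}
\end{dfn}

We write $\sigma$ for the surface measure, that is, the $(d-1)$-dimensional
Hausdorff measure.

\begin{dfn}
A Lipschitz partition $\cP=\{\Omega_k\}_{k=1}^n$ of $\dR^d$ consists of pairwise
disjoint Lipschitz domains whose closures cover $\dR^d$. Put
$\Sigma:=\bigcup_k\partial\Omega_k$ and
$\Sigma_{kl}:=\partial\Omega_k\cap\partial\Omega_l$. Two distinct domains
$\Omega_k,\Omega_l$ are neighbours if $\sigma(\Sigma_{kl})>0$. The chromatic
number $\chi$ is the least integer admitting a colouring
$\phi\colon\{1,\dots,n\}\to\{0,\dots,\chi-1\}$ with $\phi(k)\ne\phi(l)$ for all
neighbours.
\end{dfn}

By (a) and (c) the set $\Sigma$ has zero volume, and each $x\in\partial\Omega_k$
is a limit of points outside $\overline\Omega_k$. Thus $x\in\overline\Omega_l$
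for some $l\ne k$, while $x\notin\Omega_l$ because $\Omega_l$ is open and
disjoint from $\Omega_k$. Hence
\begin{equation}\label{cover}
\Sigma=\bigcup_{k<l}\Sigma_{kl}.
\end{equation}

\subsection{Traces on Lipschitz domains}

The restrictions of functions in $C_0^\infty(\dR^d)$ are dense in $H^1(\Omega)$
for every open set with the segment property \cite[Theorem~3.22]{AF03}, in
particular for Lipschitz domains. The trace is the continuous extension of
$u\mapsto u|_{\partial\Omega}$ from this dense set. The proof of the next lemma
also shows that this extension exists.

\begin{lem}\label{lem:trace}
For every Lipschitz domain $\Omega$ there is a constant $C_\Omega$ such that
\[
\int_{\partial\Omega}|u|^2\,d\sigma\le
C_\Omega\|u\|_{L^2(\Omega)}\|u\|_{H^1(\Omega)},\qquad u\in H^1(\Omega).
\]
\end{lem}

\begin{proof}
By density we may take $u\in C_0^\infty(\dR^d)$. Set
$w:=r^{-1}|u|^2+2|u||\nabla u|$ and
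$\Gamma_j:=\{x\in\partial\Omega:B_r(x)\subset V_j\}$, and let $e_j$ be the unit
vector along the $x_d$-axis in (c). For $x\in\Gamma_j$ we have
\[
|u(x)|^2=-\int_0^r\frac{d}{dt}\Big[\Big(1-\frac tr\Big)|u(x+te_j)|^2\Big]dt
\le\int_0^r w(x+te_j)\,dt,
\]
and $x+te_j\in\Omega\cap V_j$ for $0<t<r$. The set $\Gamma_j$ lies on the graph
of $g_j$, where $d\sigma\le\sqrt{1+M^2}\,dx'$, and
$(x',t)\mapsto(x',g_j(x')+t)$ is a volume preserving bijection of $\dR^d$.
Integrating over $\Gamma_j$ and summing over $j$, we get from (a) and (b)
\[
\int_{\partial\Omega}|u|^2\,d\sigma
\le\sqrt{1+M^2}\sum_j\int_{\Omega\cap V_j}w\,dx
\le L\sqrt{1+M^2}\int_\Omega w\,dx.
\]
By the Cauchy--Schwarz inequality the last integral is at most
$(r^{-1}+2)\|u\|_{L^2(\Omega)}\|u\|_{H^1(\Omega)}$.
\end{proof}

\section{The operator inequality on Lipschitz partitions}\label{sec:main}

In this section we introduce the two forms and prove the main theorem.

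\subsection{The quadratic forms}

Let $\cP=\{\Omega_k\}_{k=1}^n$ be a Lipschitz partition. We write $\|\cdot\|$ for
$L^2$-norms over $\dR^d$ and $u_k:=u|_{\Omega_k}$, and we use the Hilbert space
\[
\cH^1:=\bigoplus_{k=1}^nH^1(\Omega_k),\qquad
\|u\|_1^2:=\|u\|^2+\|\nabla u\|^2,
\]
where the gradient is taken on each $\Omega_k$ separately. It contains
$H^1(\dR^d)$ isometrically. For $f\in H^1(\dR^d)$ the traces of $f_k$ and $f_l$
agree on $\Sigma_{kl}$, since this is so for $f\in C_0^\infty(\dR^d)$. They
define the trace of $f$ on $\Sigma$.

For real functions $\alpha,\beta$ with $\alpha,\beta^{-1}\in L^\infty(\Sigma)$ put
\[
\frb_\delta[f]:=\int_\Sigma\alpha|f|^2\,d\sigma,\qquad
\frb_{\delta'}[u]:=\sum_{k<l}\int_{\Sigma_{kl}}\beta^{-1}|u_k-u_l|^2\,d\sigma.
\]
The forms of the $\delta$ and $\delta'$-interaction are
\begin{align*}
\fra_{\delta,\alpha}[f]&:=\|\nabla f\|^2-\frb_\delta[f],
&\dom\fra_{\delta,\alpha}&:=H^1(\dR^d),\\
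\fra_{\delta',\beta}[u]&:=\|\nabla u\|^2-\frb_{\delta'}[u],
&\dom\fra_{\delta',\beta}&:=\cH^1.
\end{align*}
Both are symmetric and densely defined in $L^2(\dR^d)$.

\subsection{The main theorem}

The following statement is \cite[Theorem~3.6]{BEL14}, together with the
existence of the operators which occur in it.

\begin{thm}\label{thm:main}
Let $\cP$ be a Lipschitz partition of $\dR^d$, $d\ge2$, with chromatic number
$\chi$. Suppose that $\alpha,\beta\colon\Sigma\to\dR$ satisfy
$\alpha,\beta^{-1}\in L^\infty(\Sigma)$ and \eqref{assumption}. Then
$\fra_{\delta,\alpha}$ and $\fra_{\delta',\beta}$ are semibounded and closed, and
the associated operators $-\Delta_{\delta,\alpha}$ and $-\Delta_{\delta',\beta}$
obey
\[
U^{-1}(-\Delta_{\delta',\beta})U\le-\Delta_{\delta,\alpha}
\]
for a unitary operator $U$ in $L^2(\dR^d)$.
\end{thm}

\begin{proof}
From $|u_k-u_l|^2\le2|u_k|^2+2|u_l|^2$, Lemma~\ref{lem:trace} and the
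Cauchy--Schwarz inequality we get, with
$K:=2n\|\beta^{-1}\|_\infty\max_kC_{\Omega_k}$,
\begin{equation}\label{bound}
0\le\frb_{\delta'}[u]\le K\|u\|\,\|u\|_1,\qquad u\in\cH^1.
\end{equation}
Following \cite{BEL14}, take a colouring $\phi$ with $\chi$ colours and let $U$
be the multiplication by $z_k:=e^{2\pi i\phi(k)/\chi}$ on $\Omega_k$. This
operator is unitary, maps $\cH^1$ onto itself and preserves $\|\nabla u\|$. For
neighbours we have
\[
|z_k-z_l|=2\Big|\sin\frac{\pi(\phi(k)-\phi(l))}{\chi}\Big|\ge2\sin\frac\pi\chi,
\]
so that $0\le\alpha\le\beta^{-1}|z_k-z_l|^2$ on $\Sigma_{kl}$ by
\eqref{assumption}. Therefore \eqref{cover} and \eqref{bound} give, for
$f\in H^1(\dR^d)$,
\begin{equation}\label{chain}
0\le\frb_\delta[f]
\le\sum_{k<l}\int_{\Sigma_{kl}}\beta^{-1}|z_kf-z_lf|^2\,d\sigma
=\frb_{\delta'}[Uf]\le K\|f\|\,\|f\|_1.
\end{equation}

By \eqref{bound} and \eqref{chain} each of the two interaction terms lies
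between $0$ and $\frac12\|u\|_1^2+\frac12K^2\|u\|^2$. With $c:=1+\frac12K^2$ both
forms thus satisfy
\[
\tfrac12\|u\|_1^2\le\fra[u]+c\|u\|^2\le c\|u\|_1^2
\]
on their domains, which are complete with respect to $\|\cdot\|_1$. Hence they
are semibounded and closed. Finally, the form of
$U^{-1}(-\Delta_{\delta',\beta})U$ is $u\mapsto\fra_{\delta',\beta}[Uu]$ on
$\cH^1\supset H^1(\dR^d)$, and \eqref{chain} says that
$\fra_{\delta',\beta}[Uf]\le\fra_{\delta,\alpha}[f]$ for $f\in H^1(\dR^d)$.
\end{proof}

\begin{remark}
The argument in \cite{BEL14} also uses the orthogonal decomposition
$L^2(\Sigma)=\bigoplus_{k<l}L^2(\Sigma_{kl})$, that is, the fact that different
interfaces meet in null sets. In \eqref{chain} the covering property
\eqref{cover} is enough.
\end{remark}

\section{Eigenvalue inequalities without the four colour theorem}\label{sec:spec}

For a semibounded self-adjoint operator $H$ let
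$\lambda_1(H)\le\lambda_2(H)\le\dots$ be its min-max values, and let $N(H)$ be the
number of those which lie below $\min\sess(H)$. By the min-max principle
\cite[Theorem~XIII.2]{RS78} the latter are the eigenvalues below the essential
spectrum, repeated according to multiplicity, and all remaining values equal
$\min\sess(H)$. Moreover $\lambda_k(H)\to\min\sess(H)$ as $k\to\infty$, and
$H_2\le H_1$ implies $\lambda_k(H_2)\le\lambda_k(H_1)$. The orthogonal sum
$H^{(m)}$ of $m$ copies of $H$ therefore satisfies
\begin{equation}\label{copies}
\lambda_{mk}(H^{(m)})=\lambda_k(H),\qquad k\in\dN.
\end{equation}

For spectral purposes we may thus replace the numbers $z_k$ by unitary matrices,
which can be placed farther apart. Passing to several copies in order to use
matrix-valued colourings is known in spectral graph theory \cite{WE18}. Below we
combine it with the simplex colourings of \cite{KMS98} and with the
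representation of unit vectors by anticommuting matrices, familiar from
\cite{C80}. We assume $\chi\ge2$, as otherwise $\sigma(\Sigma)=0$ and there is no
interaction.

\begin{thm}\label{thm:spec}
Let $\cP$ be a Lipschitz partition of $\dR^d$ with chromatic number $\chi\ge2$.
Suppose that $\alpha,\beta^{-1}\in L^\infty(\Sigma)$ are real and
\begin{equation}\label{weak}
0<\beta\le\frac1\alpha\cdot\frac{2\chi}{\chi-1}.
\end{equation}
Then both forms are semibounded and closed, and the following assertions hold.
\begin{itemize}
\item[\rm (i)] $\lambda_k(-\Delta_{\delta',\beta})\le
\lambda_k(-\Delta_{\delta,\alpha})$ for every $k\in\dN$.
\item[\rm (ii)] $\min\sess(-\Delta_{\delta',\beta})\le
\min\sess(-\Delta_{\delta,\alpha})$.
\item[\rm (iii)] In the case of equality in {\rm (ii)},
$N(-\Delta_{\delta,\alpha})\le N(-\Delta_{\delta',\beta})$.
\end{itemize}
\end{thm}

\begin{proof}
Let $m:=2^\chi$ and consider in $\dC^m$ the Jordan--Wigner matrices \cite{JW28}
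\[
\gamma_j:=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes j}\otimes
\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(\chi-1-j)},
\qquad j=0,\dots,\chi-1.
\]
They are Hermitian, square to the identity and anticommute pairwise. For
$v\in\dR^\chi$ the Hermitian matrix $\gamma(v):=\sum_jv_j\gamma_j$ hence has
square $|v|^2I_m$, so that $|\gamma(v)\xi|=|v||\xi|$ for $\xi\in\dC^m$. If
$b_0,\dots,b_{\chi-1}$ is the standard basis of $\dR^\chi$, then
\[
s_j:=\sqrt{\frac{\chi}{\chi-1}}\,\Big(b_j-\frac1\chi\sum_ib_i\Big)
\]
are unit vectors with $|s_i-s_j|^2=2\chi/(\chi-1)$ for $i\ne j$. Given a
colouring $\phi$, the matrices $z_k:=\gamma(s_{\phi(k)})$ are therefore unitary,
and for neighbours \eqref{weak} yields
\[
\beta^{-1}|z_k\xi-z_l\xi|^2=\frac{2\chi}{\chi-1}\,\beta^{-1}|\xi|^2
\ge\alpha|\xi|^2,\qquad\xi\in\dC^m.
\]

Let $U$ be the multiplication by $z_k$ on $\Omega_k$ in $L^2(\dR^d;\dC^m)$, and
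read $|\cdot|$ in the definition of the forms as the norm of $\dC^m$. Then
\eqref{bound} holds by summation over the components, and \eqref{chain} follows
from the last display. As in the proof of Theorem~\ref{thm:main} the $m$-fold
sums of the forms, and hence the forms themselves, are semibounded and closed,
and
\[
U^{-1}(-\Delta_{\delta',\beta})^{(m)}U\le(-\Delta_{\delta,\alpha})^{(m)}.
\]
Now \eqref{copies} gives (i), the limit $k\to\infty$ gives (ii), and (iii) is
immediate from (i).
\end{proof}

Under the assumption \eqref{assumption} the assertions (i)--(iii) are
\cite[Corollary~3.7]{BEL14}. Condition \eqref{weak} is the same for $\chi=2,3$.
It is strictly weaker for $\chi\ge4$, where
$4\sin^2(\pi/\chi)\le2<2\chi/(\chi-1)$. Since $2\chi/(\chi-1)$ always exceeds
$2$, we obtain a criterion in which the chromatic number does not appear.

\begin{cor}\label{cor:universal}
Let $\cP$ be any Lipschitz partition of $\dR^d$, $d\ge2$, and let
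$\alpha,\beta^{-1}\in L^\infty(\Sigma)$ be real with $0<\beta\le2/\alpha$. Then
{\rm (i)--(iii)} of Theorem~\ref{thm:spec} hold.
\end{cor}

\begin{remark}
Corollary~\ref{cor:universal} recovers the spectral assertions of
\cite[Corollary~3.8]{BEL14} without the four colour theorem. With that theorem,
Theorem~\ref{thm:spec} improves the planar condition to
$0<\beta\le8/(3\alpha)$. Under \eqref{weak} we have proved the operator
inequality only for the $m$-fold sums. We do not claim that \eqref{inequality}
itself holds in this larger range.
\end{remark}

\end{document}
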